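\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\labelenumi{(\theenumi)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Permanents of Kronecker products and the Liang--So--Zhang conjecture for low rank and nearly diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be positive semidefinite Hermitian matrices of orders $n$ and $m$.
Liang, So and Zhang conjectured that $\per(A\otimes B)\ge(\per A)^m(\per B)^n$.
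We prove this inequality, with an explicit remainder, for three classes of complex matrices of unbounded orders.
In the first, each factor has rank at most one sixth of its order.
In the second, both factors lie in a neighborhood of the diagonal matrices whose size does not depend on $n$ and $m$.
In the third, one factor has very low rank and the other is nearly diagonal.
We assume nothing about the signs or the zero pattern of the entries.
The general conjecture is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives lower bounds for the permanent of a Kronecker product of positive semidefinite matrices, and uses them to establish new cases of the Liang--So--Zhang conjecture.

Let $A$ and $B$ be positive semidefinite Hermitian matrices of orders $n$ and $m$. The conjecture (see the survey \cite[Section 7]{Z}) asserts that
\begin{equation}\label{LSZ}
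\per(A\otimes B)\ge(\per A)^m(\per B)^n .
\end{equation}
Both sides vanish if a diagonal entry of $A$ or $B$ does. So we assume throughout that the diagonal entries are positive, and we put
\[ Q(A,B):=\frac{\per(A\otimes B)}{(\per A)^m(\per B)^n}. \]
This ratio is symmetric in $A,B$ and equals $1$ when one factor is diagonal.
It does not change when $A$ is replaced by $DAD$ with $D$ positive diagonal.
Hence we may assume that $A,B$ are \textit{correlation matrices}, that is, that their diagonal entries are $1$.

For example, let $n=m=2$, $a=|a_{12}|^2$ and $b=|b_{12}|^2$. Then
\begin{equation}\label{example}
\per(A\otimes B)=(1+a)^2(1+b)^2+8ab .
\end{equation}
Thus the two sides of (\ref{LSZ}) differ only in the fourth order near the identity matrices.
At the other extreme, if $A$ and $B$ have rank one, then $Q(A,B)=(nm)!/(n!^m\,m!^n)$, which is exponentially large in $nm$.

Marcus \cite{M} proved (\ref{LSZ}) up to a constant factor depending on $n,m$.
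Brualdi \cite{Br} proved it for matrices with non-negative entries, where no cancellation occurs.
Lieb's inequality for block matrices \cite{L} gives $\per(A\otimes B)\ge\max\{(\per A)^m,(\per B)^n\}$ for correlation matrices.
The case of (\ref{LSZ}) in which one factor has rank one was conjectured by Pate \cite{P}. Yuan and Parrilo \cite{YP} related that case to the maximum of a product of linear forms on the sphere.
The companion conjecture of Chollet on Hadamard products was recently proved by T.~Zhang \cite{TZ}.

For a matrix $M$, let $|M|$ be the matrix of the absolute values of its entries, and let $\Vert M\Vert_2$ be its Hilbert--Schmidt norm.
For a correlation matrix $A$, let $\delta(A)$ be the spectral radius of $|A-I|$. Then
\[ \Vert A-I\Vert_\op\le\delta(A)\le\max_i\sum_{j\ne i}|a_{ij}| . \]
Our results are as follows.

\begin{theorem*}
Let $A,B$ be correlation matrices of orders $n,m$.
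\begin{enumerate}
\item If $\rank A\le n/6$ and $\rank B\le m/6$, then $\log Q(A,B)\ge nm/25$.
\item If $\delta(A)+\delta(B)\le1/5$, then $\log Q(A,B)\ge\frac14\Vert A-I\Vert_2^2\,\Vert B-I\Vert_2^2$.
\item If $\rank A\le n^{1/3}/600$ and $\delta(B)\le10^{-5}$, then $\log Q(A,B)\ge\frac38\,n\,\Vert B-I\Vert_2^2$.
\end{enumerate}
In each case (\ref{LSZ}) holds, and it is strict unless $A$ or $B$ is diagonal.
\end{theorem*}

Since $Q(A\oplus A',B)=Q(A,B)Q(A',B)$, the inequality also holds for direct sums whenever every pair of summands is covered by the theorem.
The intermediate range, for instance two singular matrices of rank close to their orders, is beyond our methods.

Section \ref{sec_prelim} recalls the Fischer inner product, an expansion of the logarithm of the permanent, and the Gibbs variational inequality.
Parts (1), (2) and (3) are proved in Sections \ref{sec_low}, \ref{sec_diag} and \ref{sec_mixed} respectively.

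\section{Preliminaries}\label{sec_prelim}

The tools in this section are known. We recall them in the form used later.

\subsection{Fischer inner product}

Let $\gamma$ be the Gaussian measure $\pi^{-r}e^{-|z|^2}dz$ on $\BC^r$, and let $\sigma$ be the uniform probability measure on the unit sphere of $\BC^r$.
The Fischer inner product of two polynomials is $\langle f,g\rangle:=\int f\overline{g}\,d\gamma$.
Monomials are orthogonal, and $\Vert z^\alpha\Vert^2=\alpha!$.
If $f$ is homogeneous of degree $N$, then polar coordinates give
\begin{equation}\label{sphere}
\Vert f\Vert^2=(r)_N\int|f|^2\,d\sigma,\qquad (r)_N:=r(r+1)\cdots(r+N-1).
\end{equation}
If $A$ has rank $r$, then there are linear forms $\ell_1,\ldots,\ell_n$ on $\BC^r$ with $\langle\ell_i,\ell_j\rangle=a_{ij}$.
For any linear forms with this Gram matrix, Wick's formula gives
\begin{equation}\label{Wick}
\per A=\Vert\ell_1\cdots\ell_n\Vert^2 .
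\end{equation}

\subsection{Logarithm of the permanent}

The next lemma is an instance of the alternating sign property of cluster expansions (see \cite{CF,SS}).

\begin{lemma}\label{lem_major}
Let $M$ be a square matrix with zero diagonal whose other entries are indeterminates.
Then each coefficient of the power series $\log\per(I+M)$ is bounded in absolute value by the corresponding coefficient of
\[ -\log\det(I-M)=\sum_{l\ge1}\frac1l\tr M^l . \]
Moreover, up to terms of degree at least $5$,
\begin{equation}\label{fourth}
\log\per(I+M)=\sum_{l=2}^4\frac1l\tr M^l-\sum_v\Bigl(\sum_wM_{vw}M_{wv}\Bigr)^2+\sum_{v<w}(M_{vw}M_{wv})^2+\cdots .
\end{equation}
\end{lemma}

\begin{proof}
Attach a variable $x_C$ to each directed cycle $C$ of length at least $2$ on the index set.
For a set $U$ of cycles, let $Z_U:=\sum_S\prod_{C\in S}(-x_C)$, where $S$ runs over the sets of pairwise disjoint cycles in $U$.
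For $C\in U$, let $U_C$ be the set of cycles in $U$ disjoint from $C$. Then $Z_U=Z_{U\setminus\{C\}}-x_CZ_{U_C}$, that is,
\[ \frac{Z_{U\setminus\{C\}}}{Z_U}=\Bigl(1-x_C\frac{Z_{U_C}}{Z_{U\setminus\{C\}}}\Bigr)^{-1}. \]
By induction on $|U|$, the series $Z_{U'}/Z_U$ has non-negative coefficients for all $U'\subset U$.
The same formula then shows that $\log(Z_{U\setminus\{C\}}/Z_U)$ has non-negative coefficients, and hence so does $-\log Z_U$.

Let $U$ consist of all cycles, and let $M(C)$ be the product of the entries of $M$ along $C$.
The substitution $x_C=M(C)$ turns $Z_U$ into $\det(I-M)$, and $x_C=-M(C)$ turns it into $\per(I+M)$. This gives the first claim.

Up to degree $4$ in $M$, the series $\log\per(I+M)$ and $-\log\det(I-M)$ differ only in the sign of the terms that are quadratic in $2$-cycles.
In $-\log Z_U$ these terms are
\[ \frac12\sum_Cx_C^2+\sum_{\substack{\{C,C'\},\ C\ne C'\\ C\cap C'\ne\emptyset}}x_Cx_{C'}
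=\frac12\sum_v\Bigl(\sum_{C\ni v}x_C\Bigr)^2-\frac12\sum_Cx_C^2 , \]
where only $2$-cycles occur. Subtracting twice this quantity gives (\ref{fourth}).
\end{proof}

\subsection{Relative entropy}

For probability measures $\nu=\varphi\mu$ and $\mu$, let $D(\nu\Vert\mu):=\int\varphi\log\varphi\,d\mu$.
For a bounded real function $X$ we have
\begin{equation}\label{Gibbs}
\log\int e^X\,d\mu\ge\int X\,d\nu-D(\nu\Vert\mu),\qquad D(\nu\Vert\mu)\le\int(\varphi-1)^2\,d\mu .
\end{equation}
The first inequality follows from Jensen's inequality, and the second from $\log\varphi\le\varphi-1$.
The first was applied to permanents, with Gaussian trial measures $\nu$, in \cite{AE,TZ}. We use non-Gaussian ones.

\section{Low rank case}\label{sec_low}

In this section we compare the Fischer norm of a polynomial on a matrix space with its values on matrices of rank one.

\subsection{Restriction to matrices of rank one}

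\begin{lemma}\label{lem_restrict}
Let $P$ be a homogeneous polynomial of degree $N$ on the space of $r\times s$ complex matrices. Then
\[ \Vert P\Vert^2\ge\frac{(r)_N(s)_N}{N!}\iint|P(xy^{\mathsf T})|^2\,d\sigma(x)\,d\sigma(y). \]
\end{lemma}

\begin{proof}
Write $P(Z)=\sum_Kc_KZ^K$, where $K$ runs over the $r\times s$ matrices of non-negative integers with total sum $N$. Put $K!:=\prod_{p,q}K_{pq}!$.
Let $\mathcal K(\alpha,\beta)$ be the set of such $K$ with row sums $\alpha$ and column sums $\beta$.
Expanding $(\sum_{p,q}x_py_q)^N=(\sum_px_p)^N(\sum_qy_q)^N$, we find
\[ \sum_{K\in\mathcal K(\alpha,\beta)}\frac1{K!}=\frac{N!}{\alpha!\,\beta!}. \]
By the Cauchy--Schwarz inequality, the squared Fischer norm of $P(xy^{\mathsf T})$ on $\BC^r\oplus\BC^s$ satisfies
\[ \sum_{\alpha,\beta}\alpha!\,\beta!\,\Bigl|\sum_{K\in\mathcal K(\alpha,\beta)}c_K\Bigr|^2\le N!\sum_KK!\,|c_K|^2=N!\,\Vert P\Vert^2 . \]
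Applying (\ref{sphere}) in $x$ and in $y$ to the left hand side proves the lemma.
\end{proof}

\subsection{Results on permanents}

\begin{theorem}\label{thm_low}
Let $\rank A=r$ and $\rank B=s$. Then
\[ Q(A,B)\ge\frac{(r)_{nm}\,(s)_{nm}}{(nm)!\,\bigl((r)_n\bigr)^m\bigl((s)_m\bigr)^n}, \]
with equality if $r=s=1$.
\end{theorem}

\begin{proof}
Choose linear forms $u_i^{\mathsf T}x$ on $\BC^r$ and $v_a^{\mathsf T}y$ on $\BC^s$ with Gram matrices $A$ and $B$. Let $f(x)$ and $g(y)$ be their respective products.
The $nm$ linear forms $u_i^{\mathsf T}Zv_a$ have Gram matrix $A\otimes B$.
Their product $P$ therefore satisfies $\Vert P\Vert^2=\per(A\otimes B)$, and also $P(xy^{\mathsf T})=f(x)^mg(y)^n$.
By Jensen's inequality, (\ref{sphere}) and (\ref{Wick}),
\[ \int|f|^{2m}d\sigma\ge\Bigl(\frac{\per A}{(r)_n}\Bigr)^m,\qquad\int|g|^{2n}d\sigma\ge\Bigl(\frac{\per B}{(s)_m}\Bigr)^n . \]
Now Lemma \ref{lem_restrict} with $N=nm$ gives the inequality. For $r=s=1$ both sides equal $(nm)!/(n!^m\,m!^n)$.
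\end{proof}

Let $h(t):=(1+t)\log(1+t)-t\log t$. This function is increasing for $t>0$ and tends to $0$ as $t\to0$.

\begin{corollary}\label{cor_low}
We have
\[ \log Q(A,B)\ge nm\bigl(1-h(r/n)-h(s/m)\bigr). \]
In particular, (\ref{LSZ}) holds if $r\le n/6$ and $s\le m/6$, and also if $r\le n/150$ and $s\le m/2$.
\end{corollary}

\begin{proof}
We have $(r)_{nm}(s)_{nm}/(nm)!\ge(nm)!\ge(nm/e)^{nm}$ and
\[ \log(r)_n\le\int_r^{r+n}\log t\,dt=n\bigl(\log n-1+h(r/n)\bigr), \]
and similarly for $(s)_m$. Substituting these bounds into Theorem \ref{thm_low} gives the inequality.
The last claim follows from $h(1/6)<0.48$, $h(1/150)<0.041$ and $h(1/2)<0.955$.
\end{proof}

Since $1-2h(1/6)>1/25$, this proves part (1) of the main theorem.
Matrices of rank one with $n,m\to\infty$ show that the leading constant $1$ in the corollary cannot be increased.

\section{Nearly diagonal case}\label{sec_diag}

In this section we determine $\log Q(A,B)$ up to an absolute constant factor when both matrices are close to the identity.

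\begin{theorem}\label{thm_diag}
Let $A=I+E$ and $B=I+F$ be correlation matrices with $\delta(A)+\delta(B)\le1/5$. Then
\[ \frac14\Vert E\Vert_2^2\Vert F\Vert_2^2\le\log Q(A,B)\le\frac{15}4\Vert E\Vert_2^2\Vert F\Vert_2^2 . \]
\end{theorem}

We put $x:=\delta(A)$, $y:=\delta(B)$, and define numbers $L_{pq}$ and $\kappa_{pq}\ge0$ by
\begin{align*}
L(\xi,\eta)&:=\log\per\bigl((I+\xi E)\otimes(I+\eta F)\bigr)=\sum_{p,q\ge0}L_{pq}\,\xi^p\eta^q,\\
&\phantom{:}-\log(1-\xi-\eta-\xi\eta)=\sum_{p,q\ge0}\kappa_{pq}\,\xi^p\eta^q .
\end{align*}
The theorem rests on the following lemma.

\begin{lemma}\label{lem_coeff}
\begin{enumerate}
\item For all $p,q\ge0$ we have $|L_{pq}|\le\kappa_{pq}\tr(|E|^p)\tr(|F|^q)$.
\item We have $\kappa_{22}=4$ and $L_{22}=2\Vert E\Vert_2^2\Vert F\Vert_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $M:=\xi E\otimes I+\eta I\otimes F+\xi\eta E\otimes F$ has zero diagonal, and $L=\log\per(I+M)$.
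Since $E\otimes I$ and $I\otimes F$ commute,
\begin{equation}\label{trace}
\sum_{l\ge1}\frac1l\tr M^l=\sum_{p,q}\kappa_{pq}\tr(E^p)\tr(F^q)\,\xi^p\eta^q .
\end{equation}
The same identity holds with $|E|,|F|$ in place of $E,F$. By Lemma \ref{lem_major}, the series so obtained majorizes $L$.

(2) The terms $(\xi+\eta+\xi\eta)^l/l$ with $l=2,3,4$ give $\kappa_{22}=\frac12+2+\frac32=4$.
Only terms of degree at most $4$ in $M$ contribute to $\xi^2\eta^2$, so we may use (\ref{fourth}).
By (\ref{trace}), its first sum contributes $4\Vert E\Vert_2^2\Vert F\Vert_2^2$.
Put $e_i:=\sum_j|E_{ij}|^2$ and $f_a:=\sum_b|F_{ab}|^2$. For $v=(i,a)$ we have
\[ \sum_wM_{vw}M_{wv}=\xi^2e_i+\eta^2f_a+\xi^2\eta^2e_if_a . \]
Hence the second sum contributes $-2\sum_{i,a}e_if_a=-2\Vert E\Vert_2^2\Vert F\Vert_2^2$.
Each term of the third sum is divisible by $\xi^4$ or $\eta^4$, and contributes nothing.
\end{proof}

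For $n=m=2$ the lemma gives $L_{22}=8ab$, in agreement with (\ref{example}).

\begin{proof}[Proof of Theorem \ref{thm_diag}]
We may assume $x,y>0$. The matrix $|E|$ is real symmetric with zero diagonal. Hence $\tr|E|=0$ and
\begin{equation}\label{power}
\tr(|E|^p)\le x^{p-2}\Vert E\Vert_2^2\qquad(p\ge2),
\end{equation}
and similarly for $F$. Since $x+y+xy<1$, Lemma \ref{lem_coeff}\,(1) shows that the series $L$ converges absolutely for $|\xi|,|\eta|\le1$.
On $[0,1]^2$ the permanent is positive, so by continuity $L$ is its real logarithm there.
We have $L(1,0)=m\log\per A$, $L(0,1)=n\log\per B$ and $L_{1q}=L_{p1}=0$. Therefore
\[ \log Q(A,B)=\sum_{p,q\ge2}L_{pq}. \]
By Lemma \ref{lem_coeff} and (\ref{power}),
\[ \bigl|\log Q(A,B)-2\Vert E\Vert_2^2\Vert F\Vert_2^2\bigr|\le(S-4)\Vert E\Vert_2^2\Vert F\Vert_2^2,\qquad
S:=\sum_{p,q\ge2}\kappa_{pq}x^{p-2}y^{q-2}. \]

It remains to show $S\le23/4$. Put $T:=(1-x)^{-1}(1-y)^{-1}$ and $u:=2xyT$. Then
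\[ -\log(1-x-y-xy)=-\log(1-x)-\log(1-y)+u+\sum_{j\ge2}\frac{u^j}j . \]
The terms of $u$ divisible by $x^2y^2$ sum to $2x^2y^2T$, and $\sum_{j\ge2}u^j/j\le u^2/(2(1-u))$.
From $x+y\le1/5$ we get $T\le5/4$ and $u\le1/40$. Hence
\[ S\le2T+\frac{2T^2}{1-u}\le\frac52+\frac{25}8\cdot\frac{40}{39}<\frac{23}4 . \qedhere \]
\end{proof}

\section{Mixed case}\label{sec_mixed}

In this section $A$ has low rank and $B$ is nearly diagonal.
Corollary \ref{cor_low} then gives a negative bound, and the majorant of Section \ref{sec_diag} diverges. So we need a different argument.

\begin{theorem}\label{thm_mixed}
Let $A$ and $B=I+F$ be correlation matrices with $r:=\rank A\le n^{1/3}/600$ and $y:=\delta(B)\le10^{-5}$. Then
\[ \log Q(A,B)\ge\frac38\,n\,\Vert F\Vert_2^2 . \]
\end{theorem}

\subsection{Reduction to a variational problem}

Let $J:=I-B^{-1}=F-F^2B^{-1}$, let $J^\circ$ be its off-diagonal part, and put $q:=\Vert J^\circ\Vert_2^2$.
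We have $\Vert F\Vert_\op\le y\le1/5$ and $\Vert B^{-1}\Vert_\op\le5/4$.
Since $F$ has zero diagonal, this gives $\Vert J^\circ-F\Vert_2\le\frac14\Vert F\Vert_2$. Consequently
\begin{equation}\label{Jbounds}
\Vert J^\circ\Vert_\op\le2\Vert J\Vert_\op\le3y,\qquad \Vert F\Vert_2^2\le2q,\qquad|\tr J|\le\frac54\Vert F\Vert_2^2\le\frac52q .
\end{equation}
By Lemma \ref{lem_major} and (\ref{power}) we also have
\begin{equation}\label{perB}
\log\per B\le\sum_{l\ge2}\frac1l\tr(|F|^l)\le\frac{\Vert F\Vert_2^2}{2(1-y)}\le\frac54q .
\end{equation}

Let $f=\ell_1\cdots\ell_n$ be the polynomial on $\BC^r$ in (\ref{Wick}).
Let $z_1,\ldots,z_m$ be jointly circular complex Gaussian vectors in $\BC^r$ with $\BE\,z_az_b^*=b_{ab}I_r$.
Wick's formula gives $\per(A\otimes B)=\BE\prod_a|f(z_a)|^2$, that is,
\[ \per(A\otimes B)=(\det B)^{-r}\int\exp\Bigl(\sum_{a,b}J_{ab}\,z_a^*z_b\Bigr)\prod_{a=1}^m|f(z_a)|^2\,d\gamma(z_a). \]
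Under the probability measure $|f|^2\gamma/\per A$, write $z=\varrho u$ with $|u|=1$.
Then $\varrho$ and $u$ are independent, and $\varrho^2$ has the gamma distribution of shape $n+r$.
The law $\mu$ of $u$ is \textit{circular}, meaning invariant under $u\mapsto e^{i\theta}u$.
We have $\BE\varrho^2=n+r\le2n$, and the log-convexity of the gamma function gives $(\BE\varrho)^2\ge n+r-\frac12\ge n$.

For unit vectors $u_1,\ldots,u_m$, put
\[ \cH(u_1,\ldots,u_m):=\sum_{a\ne b}J_{ab}\,u_a^*u_b . \]
We use $\det B\le1$, apply Jensen's inequality in the radial variables, and then apply (\ref{Gibbs}), (\ref{Jbounds}) and (\ref{perB}).
For every probability measure $\nu\ll\mu^{\otimes m}$ with $\BE_\nu\cH\ge0$, we obtain
\begin{equation}\label{variational}
\log Q(A,B)\ge n\,\BE_\nu\cH-D(\nu\Vert\mu^{\otimes m})-\frac{25}4\,nq .
\end{equation}

\subsection{Construction of trial measures}

We fix $K:=1000$, so that $3yK\le1$.

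\begin{lemma}\label{lem_trial}
Let $\mu'$ be a circular probability measure on the unit sphere of $\BC^r$, and put $\Sigma:=\int uu^*d\mu'$.
Let $\lambda\ge16K/n$, and let $\Pi$ be the spectral projection of $\Sigma$ for the eigenvalues $\ge\lambda$. Assume $\tr(\Sigma\Pi)\ge1/2$.

Let $W\subset\{1,\ldots,m\}$, and for each $a\in W$ let $N_a\subset W\setminus\{a\}$ satisfy
\[ t_a:=\sum_{b\in N_a}|J_{ab}|^2\le\frac{\lambda^2}{32K^2}. \]
Let $\nu_0$ be the product measure with factors $\mu'$ on $W$ and $\mu$ outside $W$.
Then there is a probability measure $\nu\ll\nu_0$ such that
\[ n\,\BE_\nu\cH-D(\nu\Vert\nu_0)\ge\frac{nK}{32}\sum_{a\in W}t_a . \]
\end{lemma}

\begin{proof}
For $U\subset W$ and $a\in U$, let $s_a:=\sum_{b\in N_a\setminus U}|J_{ab}|^2$.
By averaging over all subsets of $W$, we can choose $U$ so that $S:=\sum_{a\in U}s_a\ge\frac14\sum_{a\in W}t_a$.

Let the vectors $u_b$ $(b\notin U)$ be independent, with the same laws as under $\nu_0$. For $a\in U$ put
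\[ h_a:=\sum_{b\in N_a\setminus U}J_{ab}u_b,\qquad\chi_a:=\mathbf 1\bigl\{|h_a|\le\lambda/(2K)\bigr\},\qquad w_a:=\chi_a\Sigma^{-1}\Pi h_a , \]
where $\Sigma$ is inverted on the range of $\Pi$.
Conditionally on $(u_b)_{b\notin U}$, let the vectors $u_a$ $(a\in U)$ be independent, with densities $1+2K\Re(u^*w_a)$ relative to $\mu'$.
These are probability densities, because $2K|w_a|\le1$ and $\mu'$ is circular. This defines $\nu$.

By circularity, the conditional mean of $u_a$ is $K\Sigma w_a=K\chi_a\Pi h_a$, and
\[ \int\bigl(2K\Re(u^*w_a)\bigr)^2d\mu'(u)=2K^2w_a^*\Sigma w_a\le\frac{2K^2}\lambda|h_a|^2 . \]
The summands of $h_a$ are independent and circular, and $|u_b|=1$. Hence
\[ \BE|h_a|^2=s_a,\qquad\BE|\Pi h_a|^2=s_a\tr(\Sigma\Pi)\ge\frac{s_a}2,\qquad\BE|h_a|^4\le2s_a^2 . \]
The second inequality of (\ref{Gibbs}) now gives $D(\nu\Vert\nu_0)\le2K^2S/\lambda\le nKS/8$.
Since $s_a\le\lambda^2/(32K^2)$, we also get
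\[ S':=\sum_{a\in U}\BE\,\chi_a|\Pi h_a|^2\ge\sum_{a\in U}\Bigl(\frac{s_a}2-\frac{4K^2}{\lambda^2}\,\BE|h_a|^4\Bigr)\ge\frac S4 . \]

Next we estimate $\BE_\nu\cH$. Pairs of indices that are both outside $U$ contribute $0$.
A pair $a\in U$, $b\notin U$ contributes $0$ unless $b\in N_a$. So the pairs with exactly one index in $U$ contribute
\[ 2\Re\sum_{a\in U}\BE\,(K\chi_a\Pi h_a)^*h_a=2KS' . \]
By conditional independence, the pairs inside $U$ contribute at least $-\Vert J^\circ\Vert_\op K^2S'\ge-KS'$.
Thus $\BE_\nu\cH\ge KS'\ge KS/4$, and
\[ n\,\BE_\nu\cH-D(\nu\Vert\nu_0)\ge\frac{nKS}8\ge\frac{nK}{32}\sum_{a\in W}t_a . \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm_mixed}}

We may assume $F\ne0$, so that $q>0$. By (\ref{Jbounds}) and (\ref{variational}), it suffices to find $\nu$ with
\begin{equation}\label{goal}
n\,\BE_\nu\cH-D(\nu\Vert\mu^{\otimes m})\ge7nq .
\end{equation}
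Put $\tau:=1/(128K^2r^2)$. The assumption on $r$ gives $n\ge128K^2r^3$. In particular $r/\tau\le n$ and $n\ge32Kr$.

Starting from $\{1,\ldots,m\}$, we delete indices one at a time.
An index $a$ may be deleted if the sum of $|J_{ab}|^2$ over the other remaining indices $b$ is at most $\tau$. When $a$ is deleted, we call this sum $d_a$.
Let $H$ be the set left when no further deletion is possible, and put $q_H:=\sum_{a,b\in H,\,a\ne b}|J_{ab}|^2$. Then
\[ q=2\sum_{a\notin H}d_a+q_H,\qquad|H|\le q_H/\tau . \]

First suppose $q_H\le q/2$. We apply Lemma \ref{lem_trial} with $\mu'=\mu$, $W=\{1,\ldots,m\}$ and $\lambda=1/(2r)$.
For a deleted index $a$, we take $N_a$ to be the set of indices remaining just after its deletion. For $a\in H$ we take $N_a=\emptyset$.
Since $\tr\Sigma=1$, we have $\tr(\Sigma\Pi)\ge1-r\lambda=1/2$.
Also $\lambda\ge16K/n$ and $\lambda^2/(32K^2)=\tau$, so the hypotheses hold.
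Here $\nu_0=\mu^{\otimes m}$ and $\sum_at_a=\sum_{a\notin H}d_a\ge q/4$.
The lemma gives (\ref{goal}), because $K/128>7$.

Next suppose $q_H>q/2$. For a unit vector $e$, let $C_e:=\{u:|e^*u|^2\ge1/2\}$.
Averaging over $e$ with respect to $\sigma$ gives $\int\mu(C_e)\,d\sigma(e)=2^{1-r}$. So we can fix $e$ with $\mu(C_e)\ge2^{1-r}$.
Let $\mu'$ be $\mu$ conditioned on $C_e$. It is circular, and its matrix $\Sigma$ has an eigenvalue at least $1/2$.

We apply Lemma \ref{lem_trial} with this $\mu'$, $W=H$, $\lambda=1/2$ and $N_a=H\setminus\{a\}$.
The hypotheses hold, since $t_a\le\Vert J^\circ\Vert_\op^2\le9y^2\le1/(128K^2)$.
For the resulting measure,
\[ D(\nu\Vert\mu^{\otimes m})-D(\nu\Vert\nu_0)=|H|\log\frac1{\mu(C_e)}\le\frac{r\,q_H}\tau\le nq_H . \]
Hence the left hand side of (\ref{goal}) is at least $(K/32-1)\,nq_H\ge15nq$.
This proves Theorem \ref{thm_mixed}, and with it part (3) of the main theorem. \qed

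\end{document}
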